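\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\def\d{\partial}
\def\ddj{\dot\Delta_j}
\def\wt{\widetilde}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\ep}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\def\cA{{\mathcal A}}\def\cD{{\mathcal D}}\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}\def\cL{{\mathcal L}}\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}\def\cQ{{\mathcal Q}}\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}\def\cT{{\mathcal T}}\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}

\begin{document}
\title[Decay for the Navier-Stokes-Fourier equations]{The full range of decay rates for viscous and heat-conductive gases in critical $L^p$ spaces}
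\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large-time behaviour of the small global solutions of the compressible Navier-Stokes-Fourier system in critical $L^p$ Besov spaces. The known decay theorems in this setting take the low frequencies of the data in $\dot B^{-s_1}_{2,\infty}$ with $s_1\leq s_0=\frac{2d}p-\frac d2$. By placing the assumption on the density, momentum and total energy, we obtain the heat rates for all $1-\frac d2<s_1\leq s_0+1$, for all derivatives of the low frequencies, and without additional smallness. The assumption is necessary, and the estimate is false for $s_1>s_0+1$. We also show that the high frequencies always decay faster than every power of time, and at least like $e^{-c\sqrt t}$ if the pressure law is analytic.
\end{abstract}
\maketitle

\section{Introduction}

Consider a viscous, heat-conducting gas filling $\R^d$, $d\geq3$. Its density $\rho$, velocity $u$ and temperature $\cT$ obey the balance laws
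\begin{equation}\label{NSF}
\left\{\begin{aligned}
&\d_t\rho+\div(\rho u)=0,\\
&\d_t(\rho u)+\div(\rho u\otimes u)+\nabla P=\div\mathbb S,\\
&\d_t\cE+\div\bigl((\cE+P)u\bigr)=\div(\mathbb Su)+\kappa\Delta\cT.
\end{aligned}\right.
\end{equation}
Here $\cE=\rho(e+\frac12|u|^2)$ is the total energy and $\mathbb S=\mu(\nabla u+{}^T\nabla u)+\lambda\div u\,{\rm Id}$. The coefficients are constant, with $\mu>0$, $\lambda+2\mu>0$ and $\kappa>0$. As in \cite{DX2}, the pressure and internal energy are
$$P=\pi_0(\rho)+\cT\pi_1(\rho),\qquad e=C_v\cT+e_0(\rho),\qquad \rho^2e_0'(\rho)=\pi_0(\rho),$$
with $\pi_0,\pi_1$ smooth and $C_v>0$. This covers perfect and Van der Waals gases.

We work near a state $(\bar\rho,0,\bar\cT)$ with $\bar\rho,\bar\cT>0$, at which $\d_\rho P$ and $\d_\cT P$ are positive. The units of mass, length, time and temperature are chosen so that
$$\bar\rho=1,\qquad \d_\rho P(1,\bar\cT)=1,\qquad\lambda+2\mu=1,\qquad C_v=\bar\cT,$$
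and we write $U=(a,u,\theta)\triangleq(\rho-1,u,\cT-\bar\cT)$.

Global solutions with critical regularity were constructed by Danchin \cite{D} in $L^2$ type spaces, and by Danchin and He \cite{DH} in $L^p$ type spaces. To state their result, set\footnote{The Besov norms and the superscripts $\ell$, $h$ are defined in Section \ref{sec3}. The threshold between low and high frequencies is a fixed, sufficiently large integer $j_0$.}
$$\B^k\triangleq\dot B^{\frac dp+k}_{p,1},\qquad \E\triangleq\B^0\times\B^{-1}\times\B^{-2},\qquad\D\triangleq\B^0\times\B^1\times\B^0,$$
$$\cX(t)\triangleq\|U(t)\|^\ell_{\dot B^{\frac d2-1}_{2,1}}+\|U(t)\|^h_\E,\qquad\cX_0\triangleq\cX(0).$$

\begin{thm}[\cite{DH}; see also {\cite[Theorem 1.1]{DX2}}]\label{thmDH}
Assume that
\begin{equation}\label{p}
2\leq p<d\quad\hbox{and}\quad p\leq 2d/(d-2).
\end{equation}
If $U_0\in\E$ and $\cX_0$ is small enough, then \eqref{NSF} has a unique global solution with $U^\ell\in C(\R_+;\dot B^{\frac d2-1}_{2,1})$, $U^h\in C(\R_+;\E)$ and
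\begin{equation}\label{DH}
\|U\|^\ell_{\wt L^\infty(\dot B^{\frac d2-1}_{2,1})}+\|U\|^\ell_{L^1(\dot B^{\frac d2+1}_{2,1})}+\|U\|^h_{\wt L^\infty(\E)}+\|U\|^h_{L^1(\D)}\leq C\cX_0.
\end{equation}
\end{thm}

Condition \eqref{p} is in force throughout. It implies $p<4$, so that
$$s_0\triangleq\frac{2d}p-\frac d2>0.$$

The decay theory of \eqref{NSF} begins with Matsumura and Nishida \cite{MN}, who found the rate $t^{-3/4}$ in $L^2(\R^3)$ for smooth integrable perturbations. For the solutions of Theorem \ref{thmDH}, Danchin and Xu \cite{DX2} assumed that $\|U_0\|^\ell_{\dot B^{-s_1}_{2,\infty}}$ is small for some $s_1\in[\max(0,2-\frac d2),s_0]$. They obtained the rate $t^{-(s+s_1)/2}$ for the low frequencies in $\dot B^s_{2,1}$ with $s\leq\frac d2+1$, and the rate $t^{-\alpha}$ for the high frequencies with $\alpha=s_1+\frac d2+\frac12-\ep$. They also gave heuristic reasons to expect these bounds on $s$ and $\alpha$ to be optimal.

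Shi and Xu \cite{SX} extended that theorem to $1-\frac d2<s_1\leq s_0$, with the same $s$ and $\alpha$. The additional smallness was removed by Zhai and Chen \cite{ZC} in dimension three, and by Bie, Wang and Yao \cite{BWY} for $2-\frac d2<s_1\leq s_0$. The barotropic theory developed in parallel \cite{DX1,Xu,XX}. There, Brandolese, Shou, Xu and Zhang \cite{BSXZ} proved that the low frequency assumption is necessary and characterized the data with two-sided bounds, again for $1-\frac d2<s_1\leq s_0$.

All these results stop at $s_1=s_0$, which is $\frac d2$ when $p=2$. For incompressible flows, Wiegner's theorem \cite{W} goes one derivative further, to the $L^2$ rate $t^{-(d+2)/4}$. Faster rates are also known for smooth barotropic flows \cite{LZ}. The purpose of this paper is to reach the last admissible value of $s_1$ at critical regularity, for every $p$ in \eqref{p}, and to remove the upper bounds on $s$ and $\alpha$.

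\section{Reformulation and main results}

Let $\cA=\mu\Delta+(\lambda+\mu)\nabla\div$, $\beta=\kappa/C_v$, $\gamma=\pi_1(1)$ and
$$\cL U\triangleq\bigl(-\div u,\ \cA u-\nabla a-\gamma\nabla\theta,\ \beta\Delta\theta-\gamma\div u\bigr).$$
System \eqref{NSF} becomes
\begin{equation}\label{eqU}
\d_tU=\cL U+\cN(U),\qquad\cN=(f,g,k),
\end{equation}
where
$$\begin{aligned}
f&=-u\cdot\nabla a-a\div u,\\
g&=-u\cdot\nabla u-I(a)\cA u-K_1(a)\nabla a-K_2(a)\nabla\theta-K_3(a)\theta\nabla a,\\
k&=-u\cdot\nabla\theta-\beta I(a)\Delta\theta-K_2(a)\div u-K_4(a)\theta\div u+K_5(a)\,\mathbb S:\nabla u.
\end{aligned}$$
The coefficients are $I=a/\rho$, $K_1=\d_\rho P(\rho,\bar\cT)/\rho-1$, $K_2=\pi_1/\rho-\gamma$, $K_3=\pi_1'/\rho$, $K_4=\pi_1/(C_v\rho)$ and $K_5=1/(C_v\rho)$. The first three vanish at $a=0$.

We also use the \emph{conserved variables}
$$W=(a,m,\Theta),\qquad m\triangleq\rho u,\qquad\Theta\triangleq C_v^{-1}\bigl(\cE-\bar\cE-(\bar\cE+\pi_0(1))a\bigr),$$
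where bars denote values at equilibrium. They differ from $U$ by quadratic terms:
\begin{equation}\label{Q}
Q\triangleq W-U=\Bigl(0,\ au,\ a\theta+C_v^{-1}\bigl(\tfrac12\rho|u|^2+\Pi(a)\bigr)\Bigr),
\end{equation}
with $\Pi(a)=\rho(e_0(\rho)-e_0(1))-\pi_0(1)a=O(a^2)$. Since $\bar P=\pi_0(1)+C_v\gamma$, System \eqref{NSF} also reads
\begin{equation}\label{eqW}
\d_tW=\cL W-\cL Q-\div F,
\end{equation}
where
$$F=\Bigl(au,\ \rho u\otimes u+(P-\bar P-a-\gamma\theta){\rm Id},\ \Theta u+C_v^{-1}\bigl((P-\bar P)u-\mathbb Su\bigr)\Bigr).$$
The products needed to pass between \eqref{eqU} and \eqref{eqW} are well defined by \eqref{DH} and the product law \eqref{prodB} below.

We write $\langle t\rangle=\sqrt{1+t^2}$. Our main result is the following.

\begin{thm}\label{main}
There is $c>0$, depending only on $d$, $p$ and the physical parameters, such that the solution of Theorem \ref{thmDH} has the following properties when $\cX_0\leq c$.

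{\rm(i)} For all $\alpha\geq1$, $s\geq\frac d2-1$ and $t\geq0$,
\begin{gather}
\|\langle\tau\rangle^\alpha U\|^h_{\wt L^\infty(\E)}+\|\tau^\alpha U\|^h_{\wt L^\infty(\D)}\leq C_\alpha\cX_0,\label{high}\\
\|U(t)\|^\ell_{\dot B^s_{2,1}}\leq C_s\cX_0\langle t\rangle^{-\frac12(s+1-\frac d2)}.\label{crit}
\end{gather}

Now let $1-\frac d2<s_1\leq s_0+1$ and $s_*\triangleq\min(s_1,s_0)$.

{\rm(ii)} If $\cD_0\triangleq\|W_0\|^\ell_{\dot B^{-s_1}_{2,\infty}}+\cX_0$ is finite, then for all $t\geq0$,
\begin{align}
\|W(t)\|^\ell_{\dot B^s_{2,1}}&\leq C\cD_0\langle t\rangle^{-\frac{s+s_1}2}\quad\hbox{for all }s>-s_1,\label{decW}\\
\|U(t)\|^\ell_{\dot B^s_{2,1}}&\leq C\cD_0\langle t\rangle^{-\frac{s+s_1}2}\quad\hbox{for all }s>-s_*.\label{decU}
\end{align}
The constant depends on the parameters, on $s$ and $s_1$, and on an upper bound for $\cD_0$. If $s_1\leq s_0$, one may replace $W_0$ by $U_0$ in the definition of $\cD_0$, and the two finiteness conditions are equivalent.

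{\rm(iii)} Conversely, if $\|U(t)\|^\ell_{\dot B^s_{2,1}}=O(t^{-\frac{s+s_1}2})$ as $t\to\infty$ for one $s>-s_*$, then $\cD_0<\infty$.

{\rm(iv)} Let $s_1<s_0+1$ and $s>-s_*$. Then $\|U(t)\|^\ell_{\dot B^s_{2,1}}\approx t^{-\frac{s+s_1}2}$ for large $t$ if and only if $\cD_0<\infty$ and, for some integer $K$,
\begin{equation}\label{nondeg}
\liminf_{j\to-\infty}\ \max_{|i-j|\leq K}2^{-is_1}\|\dot\Delta_iW_0\|_{L^2}>0.
\end{equation}
\end{thm}

For the usual state laws, the high frequencies decay faster still.

\begin{thm}\label{analytic}
Suppose that $\pi_0$ and $\pi_1$ are real analytic near $\bar\rho$, and that $\cX_0$ is small enough. Then there are $c,C>0$ such that
$$\|(a,\nabla u,\theta)(t)\|^h_{\dot B^{\frac dp}_{p,1}}\leq Ce^{-c\sqrt t}\quad\hbox{for }t\geq1.$$
If $\cD_0<\infty$ for some $s_1>1-\frac d2$, the right-hand side may be replaced by $Ce^{-c\sqrt{t\log t}}$, with constants that also depend on $s_1$ and $\cD_0$.
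\end{thm}

The range of $s_1$ in Theorem \ref{main} cannot be extended beyond $s_0+1$.

\begin{thm}\label{sharp}
There are $c,C>0$ with the following property. For every small $\ep>0$ and every large integer $n$, there is a datum $U_0$ in the Schwartz class such that $\cX_0\leq C\ep$, $\ddj W_0=0$ for all $j\leq j_0$, and
$$\|u(t)\|^\ell_{\dot B^s_{2,1}}\geq c\,\ep^2\,t^{-\frac{s+s_0+1}2}\quad\hbox{at }t=4^n,\ \hbox{ for all }s\in\R.$$
Hence Estimate \eqref{decU} is false for every $s_1>s_0+1$.
\end{thm}

Some remarks are in order.
\begin{itemize}
\item Parts (i) and (ii) contain the main theorem of \cite{DX2}. (By interpolation, the constants are locally uniform in $s$.) They show that the bounds on $s$ and $\alpha$ proposed there are not optimal. Moreover, \eqref{high} needs no assumption beyond those of the existence theorem.
\item To our knowledge, the range $s_0<s_1\leq s_0+1$, Estimate \eqref{high} for arbitrary $\alpha$, and Theorems \ref{analytic} and \ref{sharp} are new in the critical framework. For $s_1\leq s_0$, parts (iii) and (iv) are the heat-conductive counterpart of \cite{BSXZ}. Condition \eqref{nondeg} is due to Brandolese \cite{Br}.
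\item Suppose $p=2$, and that $W_0$ has mean zero with $(1+|x|)W_0\in L^1$. Then $s_1=\frac d2+1$ is admissible and $\|U(t)\|_{L^2}\lesssim t^{-(d+2)/4}$ for $t\geq1$. In $\R^3$ this is $t^{-5/4}$ instead of $t^{-3/4}$.
\item The data in Theorem \ref{sharp} depend on $n$, so what fails is the uniform estimate. We do not claim that the exponents in Theorem \ref{analytic} are optimal.
\end{itemize}

Combining \eqref{high} and \eqref{decU} with Bernstein's inequality gives at once:

\begin{cor}
Under the assumptions of Theorem \ref{main}\,{\rm(ii)}, let $p\leq r\leq\infty$ and $-s_*-d(\frac12-\frac1r)<s\leq\frac dr$. Then
$$\|U(t)\|_{\dot B^s_{r,1}}\leq C\cD_0\,t^{-\frac{s+s_1}2-\frac d2(\frac12-\frac1r)}\quad\hbox{for }t\geq1.$$
For the velocity, this holds up to $s=\frac dr+1$.
\end{cor}

Let us describe the method. We split $\cN(U)$ into $\cN(U^\ell)$ and a remainder. The remainder is linear in $U^h$ with small coefficients, so it tolerates any time weight. The term $\cN(U^\ell)$ is smooth, and its high frequencies are bounded by a derivative of $U^\ell$ of arbitrarily large order. Each derivative of $U^\ell$ gains a factor $t^{-1/2}$, and this gives (i). The low frequencies are then studied through \eqref{eqW}. Its source is a derivative of quadratic terms, which accounts for the gain from $s_0$ to $s_0+1$. No smallness is needed at this stage, because we use a finite iteration in place of a continuity argument.

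Several ingredients come from earlier work. The effective velocity is due to Hoff \cite{Ho} and Haspot \cite{Ha}. Conserved variables are classical in the decay theory of smooth solutions \cite{HZ}. Comparison with the linear flow, in both directions, follows \cite{W,Sk,BSXZ}. Exponential Fourier weights go back to \cite{FT}, and were used in \cite{CDX} for capillary fluids, where the density is smoothed. The weight producing $\sqrt{t\log t}$ is adapted from the parabolic theory \cite{HS,CGZ}. The obstruction in Theorem \ref{sharp} is an $L^p$ version of the one in \cite{MS}.

Section \ref{sec3} collects notation and linear estimates. Theorem \ref{main} is proved in Section \ref{sec4}, and Theorems \ref{analytic} and \ref{sharp} in Sections \ref{sec5} and \ref{sec6}.

\section{Notation, function spaces and linear estimates}\label{sec3}

Let $\chi$ be smooth, radial and nonincreasing, equal to $1$ on $B(0,\frac34)$ and supported in $B(0,\frac43)$. Set $\varphi=\chi(\cdot/2)-\chi$ and $\ddj=\varphi(2^{-j}D)$. For a time interval $J$,
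$$\|z\|_{\dot B^s_{q,r}}=\bigl\|2^{js}\|\ddj z\|_{L^q}\bigr\|_{\ell^r},\qquad\|z\|_{\wt L^\infty_J(\dot B^s_{q,1})}=\sum_j2^{js}\|\ddj z\|_{L^\infty(J;L^q)}.$$
The index $T$ stands for $J=[0,T]$, and no index for $J=\R_+$. A superscript $\ell$ on a norm restricts it to $j\leq j_0$, and a superscript $h$ to $j\geq j_0-1$. We abbreviate
$$[z]_s\triangleq\|z\|^\ell_{\dot B^s_{2,1}},\qquad[z]_{s,\infty}\triangleq\|z\|^\ell_{\dot B^s_{2,\infty}},$$
so that $[z]_{s'}\lesssim[z]_{s,\infty}\leq[z]_s$ for $s'>s$.

We put $z^\ell=\chi(2^{-j_0}D)z$ and $z^h=z-z^\ell$. Then $\|z^\ell\|_{\dot B^s_{2,1}}\leq[z]_s$. A function is \emph{of high frequency} if its spectrum lies in $\{|\xi|\geq\frac342^{j_0}\}$. For such functions, $\|z\|_{\B^k}\lesssim\|z\|_{\B^{k'}}$ if $k\leq k'$, and $\|z\|_{L^p}+\|z\|_{L^d}\lesssim\|z\|_{\B^{-1}}$.

The next two propositions are standard; see \cite[Chapters 2 and 3]{BCD}.

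\begin{prop}\label{products}
Let $q\in\{2,p\}$.
\begin{enumerate}
\item If $\sigma_1,\sigma_2\leq\frac dq$ and $\sigma_1+\sigma_2>0$, the product maps $\dot B^{\sigma_1}_{q,1}\times\dot B^{\sigma_2}_{q,1}$ continuously to $\dot B^{\sigma_1+\sigma_2-\frac dq}_{q,1}$.
\item If $\sigma>0$, then $\|yz\|_{\dot B^\sigma_{q,1}}\lesssim\|y\|_{L^\infty}\|z\|_{\dot B^\sigma_{q,1}}+\|z\|_{L^\infty}\|y\|_{\dot B^\sigma_{q,1}}$.
\item If $H$ is smooth near $0$, $\|z\|_{L^\infty}$ is small and $\sigma>0$, then $\|H(z)-H(0)\|_{\dot B^\sigma_{q,1}}\leq C_\sigma\|z\|_{\dot B^\sigma_{q,1}}$. The smallness required does not depend on $\sigma$.
\item $\sum_j2^{j\frac dp}\|[v\cdot\nabla,\ddj]z\|_{L^p}\lesssim\|\nabla v\|_{\B^0}\|z\|_{\B^0}$.
\end{enumerate}
Items {\rm(1)} and {\rm(3)} also hold for the $\wt L^\infty_J$ norms.
\end{prop}

Since $p<d$, item (1) gives
\begin{equation}\label{prodB}
\|yz\|_{\B^{i+k}}\lesssim\|y\|_{\B^i}\|z\|_{\B^k}\qquad\hbox{if }i,k\leq0\hbox{ and }i+k\geq-2.
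\end{equation}
By (1) and (3), if $z$ is small in $\dot B^{d/q}_{q,1}$, then $H(z)$ is a bounded multiplier of $\dot B^\sigma_{q,1}$ for $-\frac dq<\sigma\leq\frac dq$.

\begin{prop}\label{heat}
If $\d_tz-\kappa'\Delta z=h$ with $\kappa'>0$, or if $\d_tz-\cA z=h$, then uniformly in $T$,
$$\|z\|_{\wt L^\infty_T(\B^k)}+\|z\|_{L^1_T(\B^{k+2})}\lesssim\|z(0)\|_{\B^k}+\|h\|_{L^1_T(\B^k)}.$$
If $z(0)=0$, then also $\|z\|_{\wt L^\infty_T(\B^{k+2})}\lesssim\|h\|_{\wt L^\infty_T(\B^k)}$.
\end{prop}

At bounded frequencies, the symbol $\cL(\xi)$ satisfies, for some $c_0,C_0,C>0$,
\begin{equation}\label{symbol}
e^{-C_0t|\xi|^2}|z|\leq|e^{t\cL(\xi)}z|\leq Ce^{-c_0t|\xi|^2}|z|\qquad(|\xi|\leq2^{j_0+2},\ t\geq0).
\end{equation}
The upper bound is established in the proof of \cite[Lemma 4.1]{DX2}. The lower bound holds because the Hermitian part of $\cL(\xi)$ is $O(|\xi|^2)$. By Duhamel's formula, solutions of $\d_tY=\cL Y+h$ therefore satisfy
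\begin{equation}\label{linlow}
\sup_{t\leq T}\,[Y]_\sigma+\int_0^T[Y]_{\sigma+2}\,dt\lesssim[Y(0)]_\sigma+\int_0^T[h]_\sigma\,dt.
\end{equation}
We shall also use the elementary inequality
\begin{equation}\label{sum}
\sum_{j\leq j_0}2^{j\sigma}(1+4^jt)^{-n}\lesssim\langle t\rangle^{-\sigma/2}\qquad(0<\sigma<2n).
\end{equation}

For high frequencies we need the following form of the effective velocity estimate of \cite{Ha,DH,DX2}.

\begin{lem}\label{linhigh}
Let $j_0$ be large, and let $\delta\triangleq\|u\|_{L^\infty_T(\B^{-1})}+\|\nabla u\|_{L^1_T(\B^0)}$ be small. If $Y=(b,v,\vartheta)\in C([0,T];\E)\cap L^1_T(\D)$ is of high frequency and solves
$$\d_tY-\cL Y+(u\cdot\nabla b,0,0)=h,$$
then $\|Y\|_{\wt L^\infty_T(\E)}+\|Y\|_{L^1_T(\D)}\lesssim\|Y(0)\|_\E+\|h\|_{L^1_T(\E)}$.
\end{lem}

\begin{proof}
Let $\cP$ be the Leray projector, $\cQ={\rm Id}-\cP$, and $w=\cQ v+\nabla(-\Delta)^{-1}b$. Then
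$$\begin{aligned}
&\d_t\vartheta-\beta\Delta\vartheta=h_3-\gamma\div v,\qquad\d_t\cP v-\mu\Delta\cP v=\cP h_2,\\
&\d_tw-\Delta w=\cQ h_2+\cQ v-\gamma\nabla\vartheta+\nabla(-\Delta)^{-1}(h_1-u\cdot\nabla b),\\
&\d_tb+u\cdot\nabla b+b=h_1-\div w.
\end{aligned}$$
Set
$$A=\|Y(0)\|_\E+\|h\|_{L^1_T(\E)}+\|v\|_{L^1_T(\B^{-1})}+\delta\|b\|_{L^\infty_T(\B^0)\cap L^1_T(\B^0)}.$$
The function $h_1-u\cdot\nabla b$ is of high frequency, so by \eqref{prodB} its norm in $L^1_T(\B^{-2})$ is $O(A)$. Proposition \ref{heat} bounds $\vartheta$ by $CA$ in $\wt L^\infty_T(\B^{-2})\cap L^1_T(\B^0)$. It then bounds $(\cP v,w)$ by $CA$ in $\wt L^\infty_T(\B^{-1})\cap L^1_T(\B^1)$.

The $L^p$ estimate for the localized equation of $b$ is
$$\frac d{dt}\|\ddj b\|_{L^p}+\|\ddj b\|_{L^p}\leq\|\div u\|_{L^\infty}\|\ddj b\|_{L^p}+\|[u\cdot\nabla,\ddj]b\|_{L^p}+\|\ddj(h_1-\div w)\|_{L^p}.$$
With Proposition \ref{products}(4), it bounds $b$ by $CA$ in $\wt L^\infty_T(\B^0)\cap L^1_T(\B^0)$. Thus $\|Y\|_{\wt L^\infty_T(\E)}+\|Y\|_{L^1_T(\D)}\leq CA$, with $C$ independent of $j_0\geq1$. Since $\|v\|_{\B^{-1}}\lesssim4^{-j_0}\|v\|_{\B^1}$, the last two terms of $A$ can be absorbed.
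\end{proof}

From now on $j_0$ is fixed, and constants may depend on it.

\section{Proof of the decay estimates}\label{sec4}

We write $V=U^\ell$ and $Z=U^h$. The left-hand side of \eqref{DH} is assumed small. In particular, $a$ and $a^\ell$ are small in $\wt L^\infty(\B^0)$, and Lemma \ref{linhigh} applies. The letter $H$ stands for functions that are smooth near $0$.

\subsubsection*{Step 1: Splitting the nonlinear terms}

Set $\cR=\cN(U)-\cN(V)$ and $G=\cR^h+(u\cdot\nabla a^h,0,0)$. Then
\begin{equation}\label{eqZ}
\d_tZ-\cL Z+(u\cdot\nabla a^h,0,0)=\cN(V)^h+G.
\end{equation}

\begin{lem}\label{remainder}
For almost every $t$ and all $\sigma>0$,
$$\|G\|_\E\leq C\cX\|Z\|_\D,\qquad[\cR]_\sigma\leq C_\sigma\cX\|Z\|_\D.$$
Moreover $(G_2,G_3)=\cK Z$ for a linear operator $\cK$ on high frequency functions, which acts at fixed time with coefficients depending on $U$. On any interval $J$, it has norm $O(\cX_0)$ from $L^1_J(\D)$ to $L^1_J(\B^{-1}\times\B^{-2})$, and from $\wt L^\infty_J(\D)$ to $\wt L^\infty_J(\B^{-1}\times\B^{-2})$.
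\end{lem}

\begin{proof}
The function $V$ and its derivatives are bounded by $C\cX$ in $\B^0\cap L^d$. We have
$$G_1=(u\cdot\nabla a^h)^\ell-\bigl(u^h\cdot\nabla a^\ell+a\div u^h+a^h\div u^\ell\bigr)^h.$$
Also $\|(u\cdot\nabla a^h)^\ell\|_{\B^0}\lesssim\|u\cdot\nabla a^h\|_{\B^{-2}}\lesssim\|u\|_{\B^{-1}}\|a^h\|_{\B^0}$. The bound for $G_1$ follows, as $\B^0$ is an algebra.

Each term of $\cN$ has the form $H(a)B(U,U)$ with $B$ bilinear. It contributes to $\cR$ the expression
\begin{equation}\label{split}
H(a)\bigl(B(Z,Z)+B(V,Z)+B(Z,V)\bigr)+a^hB(V,V)\int_0^1H'(a^\ell+\zeta a^h)\,d\zeta.
\end{equation}
The coefficient $H(a)$ and the integral are bounded multipliers of $\B^{-1}$ and $\B^{-2}$. In the terms containing $V$, the factor coming from $Z$ is bounded by $\|Z\|_\D$ in the target space, which is $\B^{-1}$ for $g$ and $\B^{-2}$ for $k$. The other factors are in $\B^0$.

For $B(Z,Z)$ we use \eqref{prodB} as follows. The first factor is bounded by $\|Z\|_\E$ and the second by $\|Z\|_\D$:
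$$\begin{array}{lll}
g:&u^h\,\nabla u^h,\ \ \nabla a^h\,\theta^h&\B^{-1}\times\B^0,\\
&a^h\,\nabla^2u^h,\ \ a^h\,\nabla a^h,\ \ a^h\,\nabla\theta^h\quad&\B^0\times\B^{-1},\\[1mm]
k:&u^h\,\nabla\theta^h&\B^{-1}\times\B^{-1},\\
&a^h\,\nabla^2\theta^h,\ \ a^h\,\nabla u^h&\B^0\times\B^{-2},\\
&\nabla u^h\,\theta^h,\ \ \nabla u^h\,\nabla u^h&\B^{-2}\times\B^0.
\end{array}$$
This proves the bound for $G$. To define $\cK$, regard the factor measured by $\|Z\|_\D$ as the argument and the others as coefficients. The stated bounds follow from the same product laws and \eqref{DH}.

For the low frequencies, let $\frac1r=\frac1p+\frac1d$. By \eqref{p} we have $1\leq r\leq2$. Bernstein's inequality gives $[z]_\sigma+[\nabla z]_\sigma\lesssim\|z\|_{L^r}$ for $\sigma>0$. Next,
$$\|(a^h,\nabla a^h,u^h)\|_{L^d}\lesssim\cX,\qquad\|(Z,\nabla Z,\nabla^2u^h)\|_{L^p}\lesssim\|Z\|_\D.$$
H\"older's inequality thus bounds every term of $\cR$ in $L^r$, with three exceptions. Two of them are $H(a)\nabla u^h\,\theta^h$ and $H(a)\nabla u^h\,\nabla u^h$, for which we use
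$$\|(\nabla u^h,\theta^h)\|_{L^p\cap L^d}^2\lesssim\|(\nabla u^h,\theta^h)\|_{\B^{-1}}^2\lesssim\|Z\|_\E\|Z\|_\D.$$
The third is
$$I(a)\Delta\theta^h=\div(I(a)\nabla\theta^h)-I'(a)\nabla a\cdot\nabla\theta^h,$$
where both products are bounded in $L^r$ by $C\cX\|Z\|_\D$.
\end{proof}

Apply Lemma \ref{linhigh} to $\omega Z$, where $\omega=\omega(t)\geq0$ is any $C^1$ function, and absorb $\omega G$ by Lemma \ref{remainder}. This gives
\begin{equation}\label{weighted}
\|\omega Z\|_{\wt L^\infty_T(\E)}+\|\omega Z\|_{L^1_T(\D)}\leq C\Bigl(\omega(0)\|Z(0)\|_\E+\|\omega'Z\|_{L^1_T(\E)}+\|\omega\,\cN(V)^h\|_{L^1_T(\E)}\Bigr).
\end{equation}
Neither $C$ nor the smallness required depends on $\omega$.

We turn to $\cN(V)$. Its terms have the form $H(a^\ell)\,y\,\nabla z$, where $y$ and $z$ are components of $(V,\nabla V)$. We have $\|y\|_{L^\infty}\lesssim[U]_{d/2}$ and $\|\nabla z\|_{L^\infty}\lesssim[U]_{d/2+1}$. Proposition \ref{products}(2) and (3) give, for all $\sigma>0$,
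\begin{equation}\label{Gamma}
\|\cN(V)\|_{\dot B^\sigma_{2,1}}\leq C_\sigma\Gamma_\sigma,\qquad\Gamma_\sigma\triangleq[U]_{\frac d2}[U]_{\sigma+1}+[U]_{\frac d2+1}[U]_\sigma.
\end{equation}
Since $\Gamma_{\sigma+d}\lesssim\Gamma_\sigma$, we may apply \eqref{Gamma} with $\sigma+d$ and sum a geometric series over $j\geq j_0-1$. Thus, for all $\sigma>0$,
\begin{equation}\label{Gammah}
\|\cN(V)^h\|_\E\leq C_\sigma\Gamma_\sigma,\qquad\|\cN(V)^h\|_{\wt L^\infty_J(\E)}\leq C_\sigma\sup_J\Gamma_\sigma.
\end{equation}

\subsubsection*{Step 2: Time weights of arbitrary order}

\begin{lem}\label{hierarchy}
Let $\frac d2-\frac54\leq\sigma\leq\frac d2-1$, and suppose that $M\triangleq[U_0]_\sigma+\cX_0$ is finite. Then for all $s\geq\sigma$ and $\alpha\geq0$,
$$[U(t)]_s\leq C_sM\langle t\rangle^{-\frac{s-\sigma}2},\qquad\|\langle t\rangle^\alpha Z\|_{\wt L^\infty(\E)}\leq C_\alpha M.$$
\end{lem}

\begin{proof}
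Note that $\sigma>0$. By Proposition \ref{products}(1),
$$[\cN(V)]_\sigma\lesssim\|\cN(V)\|_{\dot B^{d/2-2}_{2,1}}\lesssim\cX^2,$$
and $[\cR]_\sigma$ is integrable in time. So \eqref{linlow} shows that $[U]_\sigma$ is bounded on bounded intervals. For every integer $n\geq0$, the following quantities are therefore finite:
$$\begin{aligned}
A_n(T)&=\sup_{t\leq T}t^n[U]_{\sigma+2n}+\|t^nZ\|_{\wt L^\infty_T(\E)},\\
B_n(T)&=\int_0^Tt^n\bigl([U]_{\sigma+2n+2}+\|Z\|_\D\bigr)\,dt.
\end{aligned}$$
Put $B_{-1}=M$. Estimates \eqref{weighted}, with $\omega=t^n$, and \eqref{Gammah} give
$$\|t^nZ\|_{\wt L^\infty_T(\E)}+\|t^nZ\|_{L^1_T(\D)}\leq C_n\Bigl(B_{n-1}+\int_0^Tt^n\Gamma_{\sigma+2n}\,dt\Bigr).$$
Now apply \eqref{linlow} with index $\sigma+2n$ to $t^nU$. The source is $nt^{n-1}U+t^n\cN(V)+t^n\cR$, and its last term is controlled by Lemma \ref{remainder} and the preceding inequality. Hence
$$A_n+B_n\leq C_n\Bigl(B_{n-1}+\int_0^Tt^n\Gamma_{\sigma+2n}\,dt\Bigr).$$
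We have $[U]_{d/2}^2\leq\cX[U]_{d/2+1}$ and $[U]_{s+1}^2\leq[U]_s[U]_{s+2}$. So for every $\eta>0$,
$$\Gamma_s\leq\eta[U]_{s+2}+C_\eta[U]_{\frac d2+1}[U]_s.$$
Choosing $\eta$ small in terms of $n$, we get
$$A_n(T)+B_n(T)\leq C_nB_{n-1}(T)+C_n\int_0^T[U]_{\frac d2+1}A_n(t)\,dt.$$
By \eqref{DH}, Gronwall's lemma and induction on $n$, we conclude that $A_n+B_n\leq C_nM$. Intermediate values of $s$ follow by interpolation.
\end{proof}

The choice $\sigma=\frac d2-1$ gives \eqref{crit}.

\subsubsection*{Step 3: Gain of regularity for the high frequencies}

Let $J=[t_0,t_1]\subset\R_+$ have length at most $2$. We claim that
\begin{equation}\label{gain}
\|(t-t_0)Z\|_{\wt L^\infty_J(\D)}\lesssim\|Z\|_{\wt L^\infty_J(\E)}+\|\cN(V)^h\|_{\wt L^\infty_J(\E)}.
\end{equation}
For $a^h$ there is nothing to prove. The pair $Y=(t-t_0)(u^h,\theta^h)$ vanishes at $t_0$ and solves
$$\bigl(\d_tY_1-\cA Y_1+\gamma\nabla Y_2,\ \d_tY_2-\beta\Delta Y_2\bigr)=\cK(0,Y)+h,$$
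where
$$h=(u^h,\theta^h)+(t-t_0)\Bigl(\cK(a^h,0,0)+(g(V),k(V))^h-(\nabla a^h,\gamma\div u^h)\Bigr).$$
The norm of $h$ in $\wt L^\infty_J(\B^{-1}\times\B^{-2})$ is bounded by the right-hand side of \eqref{gain}.

Let $\cS$ be the solution operator of the triangular system on the left, with zero data at $t_0$. By Proposition \ref{heat} and Lemma \ref{remainder}, the map $Y\mapsto\cS\cK(0,Y)$ has norm at most $\frac12$ on the high frequency functions of both $L^1_J(\B^1\times\B^0)$ and $\wt L^\infty_J(\B^1\times\B^0)$. We know that $Y$ belongs to the first space and that $Y=\cS h+\cS\cK(0,Y)$. So $Y$ is the sum of the Neumann series. That series converges in the second space as well, which proves \eqref{gain}.

Take $J=[t_0,t_0+2]$. By Lemma \ref{hierarchy}, and by \eqref{Gammah} with $\sigma$ large, the right-hand side of \eqref{gain} is at most $C_n\cX_0\langle t_0\rangle^{-n}$ for every $n$. Summing over $t_0=0,1,2,\dots$ gives $\|t^\alpha Z\|_{\wt L^\infty(\D)}\leq C_\alpha\cX_0$ for $\alpha\geq1$.

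Finally, $\ddj U=\ddj Z$ for $j>j_0$, while the blocks $j_0-1$ and $j_0$ of $U$ are controlled by \eqref{crit} with $s$ large. This proves \eqref{high}, and hence part (i).

\subsubsection*{Step 4: The low frequencies}

Set $\varrho_p=\frac d2-\frac dp\geq0$.

\begin{lem}\label{quadratic}
Let $\sigma\geq-s_0$ and $\varrho=\frac\sigma2+\frac d4$, so that $\varrho\geq\varrho_p$. Put $\Xi_\sigma=[U]_\varrho^2$ if $\sigma\leq\frac d2$, and $\Xi_\sigma=[U]_{d/2}[U]_\sigma$ otherwise. Then
$$[Q]_{\sigma,\infty}\lesssim\Xi_\sigma+\|Z\|_\E\bigl(\cX+[U]_\varrho\bigr),\qquad[F]_{\sigma,\infty}\lesssim\Xi_\sigma+\|Z\|_\D\bigl(\cX+[U]_\varrho\bigr).$$
\end{lem}

\begin{proof}
The components of $F$ are sums of terms $H(a)$ times one of
$$aa,\quad au,\quad uu,\quad a\theta,\quad u\theta,\quad u\nabla u,\quad uuu.$$
Those of $Q$ involve only the first three, together with $a\theta$ without coefficient.

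Consider first $F(V)$ and $Q(V)$. If $\sigma\leq\frac d2$, then $0\leq\varrho\leq\frac d2$, and $H(a^\ell)$ and $u^\ell$ are bounded multipliers of $\dot B^\varrho_{2,1}$. The product maps $\dot B^\varrho_{2,1}\times\dot B^\varrho_{2,1}$ to $\dot B^\sigma_{2,\infty}$. This is Proposition \ref{products}(1) if $\varrho>0$, and follows from $L^1\hookrightarrow\dot B^{-d/2}_{2,\infty}$ if $\varrho=0$. If $\sigma>\frac d2$, we use Proposition \ref{products}(2) and (3). In both cases we get the bound $\Xi_\sigma$.

For the differences, define $q\in[p,d]$ by $\frac d2-\frac dq=\min(\varrho,\frac d2-1)$, and let $\frac1r=\frac1p+\frac1q$. Then $1\leq r\leq2$, and
$$\tfrac d2-\tfrac dr\leq\varrho-\tfrac dp\leq2\varrho-\tfrac d2=\sigma.$$
By Bernstein's inequality, $[z]_{\sigma,\infty}+[\nabla z]_{\sigma,\infty}\lesssim\|z\|_{L^r}$. Furthermore,
$$\|(V,\nabla V,a,\nabla a,u)\|_{L^q}\lesssim\cX+[U]_\varrho.$$
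Each term of $F(U)-F(V)$ is the product of a bounded function, a component of $(V,\nabla V,a,u)$ and a component of $(Z,\nabla u^h)$. The last factor is bounded in $L^p$ by $\|Z\|_\D$. The only exception is $H(a)u\,u^hu^h$, for which we use $\|u^h\|_{L^p}\|u^h\|_{L^\infty}\lesssim\cX\|Z\|_\D$. H\"older's inequality now gives the estimate for $F$.

In $Q(U)-Q(V)$, the high frequency factor is $a^h$ or $u^h$, and is bounded in $L^p$ by $\|Z\|_\E$, except in $a\theta^h$. For that term we write
$$a\theta^h=\div(a\zeta)-\zeta\cdot\nabla a,\qquad\zeta=\nabla\Delta^{-1}\theta^h,$$
and note that $\|\zeta\|_{L^p}\lesssim\|\theta^h\|_{\B^{-2}}$.
\end{proof}

Taking $\sigma=\frac d2-2$, which is larger than $-s_0$, we get in particular
\begin{equation}\label{Qcrit}
[Q]_{\frac d2-2,\infty}\lesssim\cX^2.
\end{equation}
By \eqref{eqW} and \eqref{symbol}, we also have for $j\leq j_0$
\begin{equation}\label{Duh}
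\|\ddj(W(t)-e^{t\cL}W_0)\|_{L^2}\lesssim\int_0^te^{-c4^j(t-\tau)}\,2^j\|\ddj(F,Q)(\tau)\|_{L^2}\,d\tau.
\end{equation}

Let $\nu>1-\frac d2$ and $M\geq\cX_0$. We say that $(P_\nu)$ holds with constant $M$ if
$$[U(t)]_\varrho\leq C_\varrho M\langle t\rangle^{-\frac{\varrho+\nu}2}\quad\hbox{for all }t\geq0\hbox{ and all }\varrho>-\nu\hbox{ with }\varrho\geq\varrho_p.$$

\begin{lem}\label{improve}
Assume $(P_\nu)$ with constant $M$. Let $1-\frac d2<\nu'\leq s_0+1$ satisfy $\nu'<2\nu+\frac d2-1$. Then for all $t\geq0$, $j\leq j_0$, $n\geq0$ and $\sigma\geq-\min(\nu',s_0)$,
\begin{gather}
\|\ddj(W(t)-e^{t\cL}W_0)\|_{L^2}\leq C_nM^2\,2^{j\nu'}(1+4^jt)^{-n},\label{blockW}\\
[Q(t)]_{\sigma,\infty}\leq C_\sigma M^2\langle t\rangle^{-\frac{\sigma+\nu'+1}2}.\label{blockQ}
\end{gather}
Consequently,
\begin{equation}\label{error}
\begin{aligned}
[W(t)-e^{t\cL}W_0]_s&\lesssim M^2\langle t\rangle^{-\frac{s+\nu'}2}&&\hbox{if }s>-\nu',\\
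[U(t)-e^{t\cL}W_0]_s&\lesssim M^2\langle t\rangle^{-\frac{s+\nu'}2}&&\hbox{if }s>-\min(\nu',s_0).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Let $2\delta=2\nu+\frac d2-1-\nu'>0$. For $\sigma\geq-\min(\nu',s_0)$, the number $\varrho=\frac\sigma2+\frac d4$ is admissible in $(P_\nu)$. Whether or not $\sigma\leq\frac d2$, we obtain
$$\Xi_\sigma\lesssim M^2\langle t\rangle^{-\frac\sigma2-\frac d4-\nu}=M^2\langle t\rangle^{-\frac{\sigma+\nu'+1}2-\delta}.$$
Lemma \ref{quadratic} and \eqref{high} give \eqref{blockQ}, as well as
\begin{equation}\label{source}
[(F,Q)(t)]_{\sigma,\infty}\lesssim M^2\langle t\rangle^{-\frac{\sigma+\nu'+1}2-\delta}+M\|Z(t)\|_\D.
\end{equation}
The value $\sigma=1-\nu'$ is allowed, because $\nu'\leq s_0+1$. Together with \eqref{DH}, it yields
$$\int_0^\infty2^j\|\ddj(F,Q)\|_{L^2}\,d\tau\lesssim M^22^{j\nu'}.$$
By \eqref{Duh}, this proves \eqref{blockW} for $t\leq2$. For $t\geq2$, it bounds the contribution of $[0,t/2]$ by $CM^22^{j\nu'}e^{-c4^jt/2}$.

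On $[t/2,t]$, the last term of \eqref{source} is negligible by \eqref{high}. The contribution of that interval is thus at most
$$CM^2\,t\,2^{j(1-\sigma)}t^{-\frac{\sigma+\nu'+1}2}=CM^22^{j\nu'}(4^jt)^{\frac{1-\nu'-\sigma}2}.$$
Taking $\sigma=1-\nu'$ and $\sigma=1-\nu'+2n$ completes the proof of \eqref{blockW}.

The first line of \eqref{error} now follows from \eqref{sum}. For the second, we use $U=W-Q$ and \eqref{blockQ} with an admissible $\sigma\in[s-1,s)$.
\end{proof}

We can now prove (ii). Choose $\sigma\in[\frac d2-\frac54,\frac d2-1)$ with $\sigma>-s_1$. By \eqref{Qcrit},
$$[U_0]_\sigma\leq[W_0]_\sigma+[Q(0)]_\sigma\lesssim\cD_0.$$
Lemma \ref{hierarchy} then gives $(P_\nu)$ with $\nu=-\sigma\in(1-\frac d2,s_1)$ and constant $\cD_0$.

For $\nu'\leq s_1$, Estimates \eqref{symbol} and \eqref{sum} give
$$[e^{t\cL}W_0]_s\lesssim\cD_0\langle t\rangle^{-\frac{s+\nu'}2}\qquad(s>-\nu').$$
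By \eqref{error}, property $(P_\nu)$ with constant $M$ therefore implies $(P_{\nu'})$ with constant $\cD_0+M^2$, provided that
$$\nu'\leq s_1\quad\hbox{and}\quad0<\nu'+\tfrac d2-1<2\bigl(\nu+\tfrac d2-1\bigr).$$
Multiplying $\nu+\frac d2-1$ by $\frac32$ at each stage, we reach $\nu'=s_1$ in finitely many steps. The last application of \eqref{error} gives \eqref{decW} and \eqref{decU}.

Suppose finally that $s_1\leq s_0$. Lemma \ref{quadratic} gives
$$[Q(0)]_{-s_1,\infty}\lesssim([U_0]_\varrho+\cX_0)^2,\qquad\varrho=\tfrac d4-\tfrac{s_1}2>-s_1.$$
Now $[U_0]_\varrho$ is controlled by $[U_0]_{-s_1,\infty}$. It is also controlled by $\cD_0$, through \eqref{decU} at $t=0$. This proves the last assertion of (ii).

\subsubsection*{Step 5: Necessity and lower bounds}

Assume the hypothesis of (iii). For $j$ sufficiently negative and $t_j=4^{-j}$, it gives $\|\ddj U(t_j)\|_{L^2}\lesssim2^{js_1}$. The lower bound in \eqref{symbol} then implies
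\begin{equation}\label{back}
\|\ddj W_0\|_{L^2}\lesssim2^{js_1}+\|\ddj Q(t_j)\|_{L^2}+\|\ddj(W(t_j)-e^{t_j\cL}W_0)\|_{L^2}.
\end{equation}

We first obtain a small gain. The exponent in the hypothesis exceeds $\frac12(s+1-\frac d2)$ by $\frac12(s_1+\frac d2-1)>0$. Interpolate with \eqref{crit}, taken at the index $\frac d2-1$ if $s\geq\frac d2$ and at $\frac d2+1$ otherwise. This gives $[U]_{d/2}\lesssim\langle t\rangle^{-\frac12-\delta}$ for some $\delta>0$. A second interpolation, with the bounded quantity $[U]_{d/2-1}$, shows that $[U]_\varrho\in L^2(\R_+)$ for some $\varrho\in(\frac d2-1,\frac d2)$.

By Lemma \ref{quadratic}, $[(F,Q)]_{\sigma,\infty}$ is then integrable in time for $\sigma=2\varrho-\frac d2<\frac d2$. Estimates \eqref{Qcrit}, \eqref{Duh} and \eqref{back} show that $[W_0]_{-\nu,\infty}<\infty$ with
$$\nu=\min\bigl(s_1,\ 2-\tfrac d2,\ 1-\sigma\bigr)>1-\tfrac d2.$$

Now suppose that $[W_0]_{-\nu,\infty}<\infty$ for some $\nu\in(1-\frac d2,s_1)$. Then $(P_\nu)$ holds by (ii). Let $\nu'\in(\nu,s_1]$ satisfy $\nu'<2\nu+\frac d2-1$. By \eqref{blockW} and \eqref{blockQ}, the last two terms of \eqref{back} are $O(2^{j\nu'})$. Hence $[W_0]_{-\nu',\infty}<\infty$. After finitely many steps we reach $\nu'=s_1$, and (iii) is proved.

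In (iv), both conditions imply $\cD_0<\infty$. Since $s_1<s_0+1$, we may apply \eqref{error} with $\nu=s_1$ and some $\nu'>s_1$. This gives
$$[U(t)-e^{t\cL}W_0]_s=o\bigl(t^{-\frac{s+s_1}2}\bigr).$$
The sequence $b_i=2^{-is_1}\|\dot\Delta_iW_0\|_{L^2}$, $i\leq j_0$, is bounded. By \eqref{symbol}, the quantity $t^{\frac{s+s_1}2}[e^{t\cL}W_0]_s$ lies between constant multiples of two sums of the form
$$\sum_{i\leq j_0}(4^it)^{\frac{s+s_1}2}e^{-c4^it}\,b_i,$$
with different values of $c>0$. Let $j$ be such that $1\leq4^jt<4$. The terms with $|i-j|>K$ have a sum that tends to $0$ as $K\to\infty$, uniformly in $t$. For fixed $K$, the remaining terms are comparable to the $b_i$. The sums are therefore bounded below for large $t$ exactly when \eqref{nondeg} holds. This completes the proof of Theorem \ref{main}.\qed

\section{Analytic pressure laws}\label{sec5}

We prove Theorem \ref{analytic}, and may assume $\cX_0>0$. Fix $T\geq1$ and $\eta>0$. Let $R_0=2^{j_0-2}$ and
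$$\Phi_t=\exp\bigl(\eta t\min(|D|,R_0)\bigr),\qquad\omega(t)=e^{\eta R_0t}.$$
The symbol of $\Phi_t$ is at most $\omega(t)$. It equals $\omega(t)$ on the spectrum of every block $\ddj$ with $j\geq j_0-1$.

The function $\min(|\xi|,R_0)$ is subadditive, so
$$|\mathcal F\Phi_t(yz)|\lesssim|\mathcal F\Phi_ty|*|\mathcal F\Phi_tz|.$$
The $\dot B^\sigma_{2,1}$ norms depend only on the modulus of the Fourier transform, and monotonically. Proposition \ref{products}(1) thus gives, uniformly in $t$ and $\eta$,
$$\|\Phi_t(yz)\|_{\dot B^\sigma_{2,1}}\lesssim\|\Phi_ty\|_{\dot B^{d/2}_{2,1}}\|\Phi_tz\|_{\dot B^\sigma_{2,1}},\qquad\sigma\in\{\tfrac d2-1,\tfrac d2\}.$$
The functions $H$ occurring in $\cN$ are now analytic near $0$. Expanding them in power series, we find $\delta_0>0$ such that
\begin{equation}\label{anN}
\|\Phi_t\cN(V)\|_{\dot B^\sigma_{2,1}}\lesssim[\Phi_tU]_{\frac d2}[\Phi_tU]_{\sigma+1}\quad\hbox{if }[\Phi_tU]_{\frac d2-1}\leq\delta_0,
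\end{equation}
for these two values of $\sigma$.

Consider the continuous function
$$\cY(t)=\sup_{\tau\leq t}\,[\Phi_\tau U(\tau)]_{\frac d2-1}+\int_0^t[\Phi_\tau U(\tau)]_{\frac d2+1}\,d\tau.$$
Suppose that $t\leq T$ and $\cY(t)\leq\delta_0$. By \eqref{anN} and interpolation, $\Phi_\tau\cN(V)$ is bounded by $C\cY^2$ in $L^1_t(\dot B^{d/2-1}_{2,1})\cap L^\infty_t(\dot B^{d/2}_{2,1})$. The first component of $\cN(V)$ has its spectrum in a fixed ball. It follows that
\begin{equation}\label{anh}
\|\omega\,\cN(V)^h\|_{L^1_t(\E)}+\|\omega\,\cN(V)^h\|_{\wt L^\infty_t(\E)}\lesssim\cY^2.
\end{equation}
If $\eta$ is below a fixed small $\eta_0$, the term $\omega'Z=\eta R_0\omega Z$ in \eqref{weighted} can be absorbed, and
\begin{equation}\label{anZ}
\|\omega Z\|_{\wt L^\infty_t(\E)}+\|\omega Z\|_{L^1_t(\D)}\lesssim\cX_0+\cY^2.
\end{equation}

Next, $\eta|\xi|\leq\frac{c_0}2|\xi|^2+\frac{\eta^2}{2c_0}$. By \eqref{symbol}, for $t\leq T$ and $|\xi|\leq2^{j_0+2}$, the symbol of $\Phi_te^{t\cL}$ is bounded by
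$$CKe^{-c_0t|\xi|^2/2},\qquad K=e^{\eta^2T/(2c_0)}.$$
We insert $\Phi_t=\Phi_{t-\tau}\Phi_\tau$ in Duhamel's formula for \eqref{eqU}. Lemma \ref{remainder} gives $[\Phi_\tau\cR]_{d/2-1}\lesssim\omega\|Z\|_\D$. With \eqref{anZ}, we obtain
$$\cY(t)\leq CK\bigl(\cX_0+\cY(t)^2\bigr).$$

Choose
$$\eta=\min\Bigl(\eta_0,\sqrt{c_0\log(1/\cX_0)/(2T)}\Bigr),$$
so that $K\leq\cX_0^{-1/4}$. Since $\cX_0$ is small, a continuity argument gives $\cY(T)\lesssim\cX_0^{3/4}$. We then use \eqref{gain} on $[T-1,T]$, together with \eqref{anh} and \eqref{anZ}. The blocks $j_0-1$ and $j_0$ of $U(T)$ are bounded by $C\cY(T)/\omega(T)$. Altogether,
\begin{equation}\label{stretch}
\|U(T)\|^h_\D\lesssim\omega(T)^{-1}\leq\exp\Bigl(-c\min\bigl(T,\sqrt{T\log(1/\cX_0)}\bigr)\Bigr).
\end{equation}
This proves the first assertion.

The argument applies from any initial time, since the norms in \eqref{DH} remain small. Suppose that $\cD_0<\infty$; decreasing $s_1$ if necessary, we may assume $s_1\leq s_0+1$. Theorem \ref{main} gives $\cX(t/2)\lesssim t^{-\frac12(s_1+\frac d2-1)}$. Applying \eqref{stretch} from time $t/2$, with $T=t/2$, proves the second assertion.\qed

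\section{Optimality of the range}\label{sec6}

We prove Theorem \ref{sharp}. Let $\widehat\phi$ be smooth, even, positive on $B(0,1)$ and zero outside. Set $R=2^n$, $\Lambda=2^{j_0+3}$ and $\nabla^\perp=(-\d_2,\d_1,0,\dots,0)$. We take
$$a_0=0,\qquad u_0=\ep R^{-\frac dp}\Lambda^{-1}\nabla^\perp\bigl(\phi(x/R)\sin(\Lambda x_1)\bigr),\qquad\theta_0=-\frac{|u_0|^2}{2C_v}.$$
By \eqref{Q}, $W_0=(0,u_0,0)$. Its spectrum lies in $\{\Lambda-1\leq|\xi|\leq\Lambda+1\}$, so $\ddj W_0=0$ for $j\leq j_0$.

We have $\|u_0\|_{L^p}\lesssim\ep$. As $p<4$, Bernstein's inequality gives $\|\theta_0\|_{L^2}\lesssim\ep^2$, and $\theta_0$ has its spectrum in a fixed ball. Hence $\cD_0=\cX_0\lesssim\ep$, whatever the value of $s_1$. All constants below are independent of $\ep$ and $R$.

\smallbreak
\emph{Comparison with the heat flow.} Let $v=e^{\mu t\Delta}u_0$, so that $\|v(t)\|_{L^p}\lesssim\ep e^{-ct}$. By Theorem \ref{main}, property $(P_{s_0+1})$ holds with a constant $O(\ep)$. Lemma \ref{improve} with $\nu=\nu'=s_0+1$ gives
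\begin{equation}\label{smallV}
\|V(t)\|_{L^p}\lesssim[U(t)]_{\varrho_p}\lesssim\ep^2\langle t\rangle^{-\frac12(\frac dp+1)},\qquad[Q(t)]_{-s_0,\infty}\lesssim\ep^2\langle t\rangle^{-1}.
\end{equation}
The difference $Z-(0,v,0)$ solves \eqref{eqZ} with data $(0,0,\theta_0^h)$, which is $O(\ep^2)$ in $\E$. The right-hand side of \eqref{eqZ} is $O(\ep^2)$ in $L^1(\E)$, by Lemma \ref{remainder}, \eqref{Gammah} with $\sigma=\frac d2-1$, and \eqref{DH}. Lemma \ref{linhigh} and \eqref{smallV} thus give $\|(a,u-v)\|_{L^2(\R_+;L^p)}\lesssim\ep^2$. Since $\|a\|_{L^\infty}\lesssim\ep$, we deduce that
\begin{equation}\label{cubic}
\|\rho u\otimes u-v\otimes v\|_{L^1(\R_+;L^{p/2})}+\|au\|_{L^1(\R_+;L^{p/2})}\lesssim\ep^3.
\end{equation}

The function
$$\bar v=\ep R^{-\frac dp}e^{-\mu\Lambda^2t}\phi(x/R)\cos(\Lambda x_1)\,{\bf e}_2$$
has its spectrum in the same annulus as $v$. In $L^p$, it solves the heat equation up to $O(\ep R^{-1}e^{-\mu\Lambda^2t})$, and it differs from $v$ at $t=0$ by $O(\ep R^{-1})$. Therefore $\|v-\bar v\|_{L^p}\lesssim\ep R^{-1}e^{-ct}$. We may thus replace $v$ by $\bar v$ in \eqref{cubic}, at the cost of $O(\ep^2R^{-1})$.

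\smallbreak
\emph{The low frequencies created by the stress.} Projecting the momentum equation gives
$$\d_t\cP m-\mu\Delta\cP m=-\cP\div(\rho u\otimes u)-\mu\Delta\cP(au).$$
We apply $\dot\Delta_{-n}$, and use $\dot\Delta_{-n}m(0)=0$ and $\|\dot\Delta_{-n}z\|_{L^2}\lesssim R^{-s_0}\|z\|_{L^{p/2}}$. The part of $\bar v\otimes\bar v$ containing $\cos(2\Lambda x_1)$ is annihilated by $\dot\Delta_{-n}$. After rescaling, we find in $L^2$
$$\dot\Delta_{-n}\cP m(R^2)=-\tfrac12\ep^2R^{-\frac{2d}p-1}\Psi_R(\cdot/R)+O\bigl(\ep^2R^{-s_0-1}(\ep+R^{-1})\bigr),$$
where
$$\Psi_R=\int_0^{R^2}e^{-2\mu\Lambda^2\tau}e^{\mu(1-\tau/R^2)\Delta}\,\dot\Delta_0\cP\bigl(\d_2(\phi^2){\bf e}_2\bigr)\,d\tau.$$
As $R\to\infty$, dominated convergence shows that $\Psi_R$ tends in $L^2$ to
$$(2\mu\Lambda^2)^{-1}e^{\mu\Delta}\dot\Delta_0\cP\bigl(\d_2(\phi^2){\bf e}_2\bigr).$$
This limit is nonzero, because the Fourier transform of $\phi^2$ is positive on $B(0,2)$.

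Since $\frac d2-\frac{2d}p=-s_0$, it follows that $\|\dot\Delta_{-n}m(R^2)\|_{L^2}\geq2c\,\ep^2R^{-s_0-1}$ for $\ep$ small and $R$ large. By \eqref{smallV}, $\|\dot\Delta_{-n}(m-u)(R^2)\|_{L^2}\lesssim\ep^2R^{-s_0-2}$. Hence, for large $R$,
$$[u(R^2)]_s\geq R^{-s}\|\dot\Delta_{-n}u(R^2)\|_{L^2}\geq c\,\ep^2R^{-(s+s_0+1)},$$
which is the claimed bound. For fixed $\ep$ and $n\to\infty$, it contradicts \eqref{decU} whenever $s_1>s_0+1$.\qed

\end{document}
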